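\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cs}{\mathcal{C}^*}
\begin{document}
\title{Non-asymptotic Hamming Bounds for Deletion Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sphere-packing linear program for $q$-ary codes of length $n$ that correct $s$ deletions is evaluated up to an exponentially small relative error. There is an absolute constant $c>0$ such that, for all $q\ge2$ and $1\le s\le cn$, its value exceeds the Hamming value $q^n/\sum_{j\le s}\binom nj(q-1)^j$ by a factor of at most $1+e^{-cn}$. Such an estimate was previously known only for one deletion over the binary alphabet.

For one deletion the bound is made explicit for every alphabet and every length. For $q\ge3$ the additive error is shown to grow exponentially, with a base between $q/2$ and $(q/2)^{(q-1)/(q-2)}$.

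The bounds come from an approximate inverse of the operator that sums a function over deletion sets. The main step is to prove that the resulting weights are positive on typical strings.
\end{abstract}

\section{Introduction}
A set of strings of length $n$ over $q$ symbols is an \textit{$s$-deletion correcting code} if no two of its members have a common subsequence of length $n-s$. Let $\Cs_{q,s,n}$ be a largest such code. Kulkarni and Kiyavash \cite{KK} viewed these codes as matchings in a hypergraph, so that $|\Cs_{q,s,n}|$ is at most the fractional matching number $\nu^*_{q,s,n}$. With a suitable fractional transversal they proved
\begin{equation}
|\Cs_{q,1,n}|\le\nu^*_{q,1,n}\le\frac{q^n-q}{(q-1)(n-1)}. \label{eq:KK}
\end{equation}
For fixed $q$ and $s$ they also obtained a bound asymptotic to $s!\,q^n/((q-1)n)^s$. They left open the evaluation of $\nu^*_{q,s,n}$, which is the best bound their method can give.

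This number is at least the \textit{Hamming value} $q^n/\iota_{q,s,n}$, where
\[\iota_{q,s,n}=\sum_{j=0}^s\binom nj(q-1)^j .\]
For $s=1$, the bound \eqref{eq:KK} exceeds the Hamming value by a relative amount of order $1/n$. We show that the true excess is exponentially small, and that this remains so for a number of deletions proportional to the length. Our main result, Theorem \ref{thm:main}, gives an absolute constant $c>0$ such that
\[\frac{q^n}{\iota_{q,s,n}}\le\nu^*_{q,s,n}\le(1+e^{-cn})\frac{q^n}{\iota_{q,s,n}}\qquad(q\ge2,\ 1\le s\le cn).\]

For a single deletion we prove more. Theorem \ref{thm:explicit} replaces \eqref{eq:KK} by a closed form whose error term is exponentially smaller than its main term. Theorem \ref{thm:base} shows that for $q\ge3$ an exponential error term is unavoidable, and locates its base within $O(\log q)$ of $q/2$.

To obtain the bounds, we look for weights that sum to exactly one over every deletion set. For $s=1$, an integral of a matrix exponential achieves this up to a small error. For larger $s$, we factor the inverse of the relevant operator into $s$ pieces and expand them as a continued fraction. When $s$ is proportional to $n$, the expansion has no dominant term, and the sign of the weights needs a separate argument. We show that each piece multiplies the weight of a typical string by a positive factor. The proof is an induction on shrinking complex domains.

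\subsection{Related work}
Levenshtein \cite{Lev66} proved that $|\Cs_{2,1,n}|\sim2^n/n$. Tenengolts \cite{Ten} showed that $|\Cs_{q,1,n}|$ lies asymptotically between $q^n/(qn)$ and $q^n/((q-1)n)$. For one binary deletion, Fazeli, Vardy and Yaakobi \cite{FVY} improved the transversal of \cite{KK}, and Cullina and Kiyavash \cite{CK16} reduced the relative excess over the Hamming value to $O(n^{-2})$.

The closest work is that of Chee, Vu and Vu \cite{CVV}, which also concerns $q=2$ and $s=1$. They bound the relative excess by $O(n(0.74104)^n)$ and prove an exponential lower bound on it. Three ideas that we use are due to them: the weights $\int_0^te^{-TB}\one\,dT$, the analysis of these weights by noncommutative series and induction on prefixes, and the perturbation of the uniform fractional matching to obtain lower bounds. Section \ref{sec:single} extends their construction to all alphabets, using a formula that replaces their binary one. For $q=2$ and $s=1$ their estimates are stronger than ours. Section \ref{sec:multi} treats multiple deletions, where that construction no longer applies.

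For fixed $s>q$, Cullina and Kiyavash \cite{CK14} improved the Hamming value by a constant factor, by packing the outputs of a channel with both insertions and deletions. In that range our theorem evaluates the program of \cite{KK} but is not the best bound on codes. For fixed $s\le q$ with $(q,s)\ne(2,1)$, it improves on all bounds known to us once $n$ is large. For bounds on the rate see Yasunaga \cite{Yas}, and for recent lower bounds see En Gad \cite{EnG}.

The induction on ratios in Lemma \ref{lem:zero} is a standard device for partition functions \cite{SS}. The argument in the Appendix is modeled on proofs of the abstract Cauchy--Kovalevskaya theorem \cite{Nis}.

\subsection{Organization}
Section \ref{sec:pre} sets up the linear program and a recursion for the deletion operators. Sections \ref{sec:single} and \ref{sec:multi} treat single and multiple deletions, and are independent of each other. Section \ref{sec:disc} describes what remains open. The Appendix completes the proof of positivity.

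\section{Preliminaries}\label{sec:pre}
Let $\F_q$ be an alphabet of $q$ symbols. Write $|x|$ for the length of a string $x$ and $r(x)$ for its number of runs. Let $D_s(x)$ and $I_s(x)$ be the sets of strings obtained from $x$ by $s$ deletions and by $s$ insertions. One deletion lowers $r(x)$ by $0$, $1$ or $2$, and $|D_1(x)|=r(x)$. We use Levenshtein's formula (see \cite{KK}),
\begin{equation}
|I_s(y)|=\iota_{q,s,n}\qquad(y\in\F_q^{n-s}).\label{eq:ins}
\end{equation}
It implies $\iota_{q,s,n}\le\binom nsq^s$.

For a function $F$ on strings, put
\[(B_sF)(x)=\sum_{y\in D_s(x)}F(y),\qquad B=B_1,\]
and let $\one$ be the constant function $1$. A \textit{fractional matching} is a function $z\ge0$ on $\F_q^n$ whose sum over each $I_s(y)$ is at most $1$. A \textit{fractional transversal} is a function $w\ge0$ on $\F_q^{n-s}$ with $B_sw\ge1$ on $\F_q^n$. The largest total weight of a fractional matching is $\nu^*_{q,s,n}$. It is at least $|\Cs_{q,s,n}|$, and at most the total weight of any fractional transversal.

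\begin{lemma}\label{lem:repair}
Let $w$ be a real function on $\F_q^{n-s}$ with negative part $w^-$, and put $E=\one-B_sw$ on $\F_q^n$. If $v\ge0$ and $B_sv\ge E$, then
\[\frac{q^n}{\iota_{q,s,n}}\le\nu^*_{q,s,n}\le\frac{q^n-\sum_xE(x)}{\iota_{q,s,n}}+\sum_y\big(w^-(y)+v(y)\big).\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:ins}, the constant $1/\iota_{q,s,n}$ is a fractional matching, and $\iota_{q,s,n}\sum_yw(y)=\sum_x(B_sw)(x)$. The function $w+w^-+v$ is a fractional transversal.
\end{IEEEproof}

\subsection{Background on formal series}
We identify a function $F$ with the series $\sum_xF(x)x$ in noncommuting symbols. With $\sigma=\sum_{a\in\F_q}a$, we have $\one=(1-\sigma)^{-1}$. Let $\#$ be an end marker. Operators act on a function $F$ through the series $F\#$, so that $B_s(y\#)=\sum_{x\in I_s(y)}x\#$.

A derivation $A$ satisfies $A(FH)=(AF)H+F(AH)$ and is determined by its values on symbols. Our derivations increase length. Hence their exponentials are algebra homomorphisms, and each coefficient involves only finitely many terms. Define derivations $A_k$ as follows, where $a$ and $b$ range over $\F_q$:
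\[A_1a=\sum_{b\ne a}ba,\qquad A_ka=\sum_{b\ne a}(b^k-ab^{k-1})a\quad(k\ge2),\qquad A_k\#=\sum_bb^k\#\quad(k\ge1).\]
Each $A_k$ raises length by $k$, and its values on symbols have coefficients in $\{0,\pm1\}$.

\begin{lemma}\label{lem:rec}
For $s\ge1$, $sB_s=\sum_{k=1}^sB_{s-k}A_k$. In particular $B=A_1$.
\end{lemma}
\begin{IEEEproof}
Every supersequence of $y$ contains a unique leftmost copy of $y$. So $\mathcal B(z)=\sum_sz^sB_s$ is the homomorphism
\[a\mapsto(1-z\sigma+za)^{-1}a,\qquad\#\mapsto(1-z\sigma)^{-1}\#.\]
Define derivations by $\Delta a=\sigma a$, $\Delta\#=\sigma\#$, $\Theta a=a^2$ and $\Theta\#=0$. Then $e^{z\Delta}$ multiplies each symbol on the left by $(1-z\sigma)^{-1}$, and $e^{z\Theta}a=a(1-za)^{-1}$. Composing these maps gives $\mathcal B(z)=e^{z\Delta}e^{-z\Theta}$. Hence $\mathcal B'=\mathcal B\mathcal A$ for the derivation $\mathcal A=e^{z\Theta}\Delta e^{-z\Theta}-\Theta$.

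Put $\hat\sigma=\sum_bb(1-zb)^{-1}$. Since $\Delta e^{-z\Theta}a=(1+za)^{-1}\sigma a(1+za)^{-1}$, we get $\mathcal Aa=(1-za)\hat\sigma a-a^2$ and $\mathcal A\#=\hat\sigma\#$. Thus $\mathcal A=\sum_kz^{k-1}A_k$. Now compare coefficients of $z^{s-1}$.
\end{IEEEproof}

\section{Upper bounds for single-deletion correcting codes}\label{sec:single}
Following \cite{CVV}, put $G_t=e^{-tB}\one$ and $w_t=\int_0^tG_T\,dT$. Then $Bw_t=\one-G_t$, so Lemma \ref{lem:repair} applies with $E=G_t$.

\subsection{A recursion over prefixes}
Put $a_t=e^{-tA_1}a$ and $\sigma_t=\sum_aa_t$, and define $g_t$ by $g_t\#=e^{-tA_1}\#$. Then
\[\dot a_t=-(\sigma_t-a_t)a_t,\qquad\dot g_t=-\sigma_tg_t,\qquad G_t=(1-\sigma_t)^{-1}g_t .\]
Let $b_{a,t}=g_t^{-1}a_t$ and $\beta_t=\sum_ab_{a,t}$. Differentiation gives $\frac d{dt}g_t^{-1}=\beta_t$ and
\begin{equation}
\dot b_{a,t}=b_{a,t}\,a_t,\qquad b_{a,0}=a.\label{eq:b}
\end{equation}
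Since $G_t^{-1}=g_t^{-1}-\beta_t$, it follows that $G_t=1+G_t\Pi_t$, where
\begin{equation}
\Pi_t=\beta_t-\int_0^t\beta_T\,dT=(1-t)\sigma+\int_0^t(1-t+T)\dot\beta_T\,dT.\label{eq:Pi}
\end{equation}

The coefficient of $ua$ in $A_1^\ell a$, for $|u|=\ell$, counts some of the $\ell!$ orders in which $u$ can be inserted. It vanishes if $u$ ends in $a$. So
\[a_T=\sum_u(-T)^{|u|}\alpha(u,a)\,ua,\]
where $0\le\alpha\le1$, $\alpha=1$ for empty $u$, and $\alpha=0$ if $u$ ends in $a$.

Fix $t$ and a string $x$. For $0\le T\le t$, let $f_j$, $h_j(T)$ and $k_j(T)$ be the coefficients of $x_1\cdots x_j$ in $G_t$, $G_t\beta_T$ and $G_t\dot\beta_T$. Then $f_0=1$, and \eqref{eq:Pi} gives
\begin{align}
h_j(T)&=f_{j-1}+\int_0^Tk_j,\label{eq:h}\\
f_j&=(1-t)f_{j-1}+\int_0^t(1-t+T)k_j(T)\,dT=h_j(t)-\int_0^th_j.\label{eq:f}
\end{align}
The series $b_{a,T}$ is supported on strings that end in $a$. Hence \eqref{eq:b} gives
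\begin{equation}
k_j(T)=\begin{cases}h_{j-1}(T)&\text{if }x_{j-1}=x_j,\\[2pt]
\sum_{\ell=1}^{j-2}\alpha_{j,\ell}(-T)^\ell h_{j-1-\ell}(T)&\text{if $j$ starts a run},\end{cases}\label{eq:k}
\end{equation}
with $0\le\alpha_{j,\ell}\le1$.

\begin{lemma}\label{lem:pos}
For every string $x$, $G_t(x)>0$ when $0\le t\le\frac14$, and $G_{1/4}(x)\le(4/5)^{r(x)}$.
\end{lemma}
\begin{IEEEproof}
We show by induction on $j$ that $f_j\ge\frac23f_{j-1}>0$ and $0\le h_j\le\frac32f_j$. Let $k_j^\pm$ be the positive and negative parts of $k_j$.

If $x_{j-1}=x_j$, then $k_j^-=0$. If $j$ starts a run, then $h_{j-1-\ell}\le(3/2)^{\ell+1}f_{j-1}$. Summing separately over odd and even $\ell$ in \eqref{eq:k} gives $k_j^-\le\frac{144}{55}Tf_{j-1}$ and $k_j^+\le4T^2f_{j-1}$. In both cases $\int_0^tk_j^-\le f_{j-1}/12$. By \eqref{eq:h} and \eqref{eq:f},
\[f_j\ge\tfrac23f_{j-1}+\tfrac34\int_0^tk_j^+,\qquad0\le h_j\le f_{j-1}+\int_0^tk_j^+\le\tfrac32f_j .\]
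This completes the induction.

Now let $t=\frac14$ and let $j$ start a run. Then $\int_0^tk_j^+\le f_{j-1}/48$. So $h_j\le\frac{49}{48}f_{j-1}$ and $f_j\le(\frac34+\frac1{48})f_{j-1}<\frac45f_{j-1}$. For each later position $i$ of the same run,
\[h_i(T)=h_{i-1}(t)-\int_T^th_{i-1},\qquad f_i=(1-t)h_{i-1}(t)+\int_0^tT\,h_{i-1}(T)\,dT.\]
Thus $h_i\le\frac{49}{48}f_{j-1}$ and $f_i\le\frac{49}{48}\cdot\frac{25}{32}f_{j-1}<\frac45f_{j-1}$. So each run contributes a factor of at most $\frac45$.
\end{IEEEproof}

\subsection{The explicit bound}
\begin{theorem}\label{thm:explicit}
For all $q\ge2$ and $n\ge2$,
\[|\Cs_{q,1,n}|\le\nu^*_{q,1,n}\le\frac{q^n}{(q-1)n+1}+\frac{q}{(q-1)(n-1)}\left[\Big(\frac{4q+1}5\Big)^{n-1}-1\right].\]
\end{theorem}
\begin{IEEEproof}
Take $w=w_{1/4}$ and $v(y)=(4/5)^{r(y)}/r(y)$ in Lemma \ref{lem:repair}. By Lemma \ref{lem:pos}, $w\ge0$ and $E\ge0$. Since $r(y)\le r(x)$ for $y\in D_1(x)$, we also have $Bv(x)\ge(4/5)^{r(x)}\ge E(x)$. There are $q(q-1)^{r-1}\binom{n-2}{r-1}$ strings of length $n-1$ with $r$ runs, and $\binom{n-2}{r-1}/r=\binom{n-1}r/(n-1)$. The binomial theorem now shows that $\sum_yv(y)$ is the second term of the bound.
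\end{IEEEproof}

This bound is smaller than \eqref{eq:KK} exactly when $(\frac{4q+1}{5q})^{n-1}<\frac q{(q-1)n+1}$. That holds, for instance, whenever $q\ge3$ and $n\ge23$.

\subsection{The size of the error term}
A larger value of $t$ gives a smaller error. However, $G_t$ then changes sign, and we need a pointwise estimate to control $w_t^-$.

\begin{lemma}\label{lem:decay}
There is an absolute constant $Y>1$ such that $|G_t(x)|\le Y^{-r(x)}$ for all $x$ and all $t\in[\frac14,\frac58]$.
\end{lemma}
\begin{IEEEproof}
Put $\Lambda_Y(T)=Y^2T/(1-YT)$. The function $(1-\Lambda_1(T))e^T$ is at least $1-2T$ on $[0,\frac12]$ and at least $5(1-2T)$ on $[\frac12,\frac58]$. Its integral over $[0,T]$ is therefore at least $T/4$ for $T\le\frac58$. Its integral over $[0,t]$ against the weight $1-t+T$ is at least $\frac3{32}-\frac5{64}=\frac1{64}$. Note also that $\int_0^t(1-t+T)e^T\,dT=t$. Consequently, for $Y>1$ close enough to $1$,
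\begin{gather*}
\int_0^T\Lambda_Y(T')e^{T'}dT'\le e^T-1\qquad(T\le\tfrac58),\\
\theta:=Y\Big[1-t+\int_0^t(1-t+T)\Lambda_Y(T)e^T\,dT\Big]\le1-3(Y-1).
\end{gather*}

Let $\tilde f_j$ and $\tilde h_j$ be $|f_j|$ and $|h_j|$ multiplied by $Y^{r(x_1\cdots x_j)}$. We claim that $\tilde f_j\le\theta$ and $\tilde h_j\le Ye^T$ at the start of a run, and that $\tilde f_j\le1$ and $\tilde h_j\le e^T$ elsewhere.

At the start of a run, \eqref{eq:k} and induction give $Y^{r(x_1\cdots x_j)}|k_j|\le Y\Lambda_Ye^T$, and the two displayed inequalities give the claim. At the second position of a run, $\tilde h_j\le\theta+Y(e^T-1)\le e^T$ and $\tilde f_j\le(1-t)\theta+Yt\le1$. At later positions the same calculation applies with $\theta$ and $Y$ replaced by $1$.
\end{IEEEproof}

\begin{theorem}\label{thm:base}
Fix $q\ge3$ and put $\lambda=(q/2)^{(q-1)/(q-2)}$. There is a constant $C_q$ such that for all $n\ge2$,
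\[\frac{(q/2)^n}{3qn^2\,\iota_{q,1,n}}\le\nu^*_{q,1,n}-\frac{q^n}{(q-1)n+1}\le C_q\lambda^n .\]
\end{theorem}
\begin{IEEEproof}
\textit{Upper bound.} Let $t=(\lambda-1)/(q-1)$. Then $t\ge\frac14$, since $\lambda\ge q/2$. With $u=\frac{q+3}{4q}$ we have $u^2\ge\frac1{2q}$, so
\[(1+u)^{q-2}\ge1+(q-2)u+\tbinom{q-2}2u^2\ge q/2 .\]
This is equivalent to $t\le\frac58$.

The norm $\|F\|=\sum_x|F(x)|\lambda^{-|x|}$ is submultiplicative. The coefficients of $A_1^\ell a$ sum to $\ell!(q-1)^\ell$, so $\|a_T\|=1/(\lambda-(q-1)T)$. Iterating \eqref{eq:b} gives $\sum_a\|b_{a,T}\|\le\psi(T)$ and $\|\dot\beta_T\|\le\psi'(T)$, where
\[\psi(T)=\frac q\lambda\Big(1-\frac{(q-1)T}\lambda\Big)^{-1/(q-1)}.\]
By \eqref{eq:Pi}, $\|\Pi_t\|\le\psi(t)-\int_0^t\psi=2-1=1$. Since $G_t=1+G_t\Pi_t$, induction on $n$ gives $\sum_{|x|=n}|G_t(x)|\le\lambda^n$.

On $[0,\frac14]$ we have $G_T>0$ and $\dot G_T=-BG_T$. Hence $G_T\le1$ and $G_T(y)\ge1-r(y)T$ there. By Lemma \ref{lem:decay}, $w_t\ge-1$ everywhere, and $w_t(y)\ge1/(2r(y))-Y^{-r(y)}$ when $r(y)\ge4$. So $w_t$ is negative only on strings with a bounded number of runs, and there are polynomially many of these. Lemma \ref{lem:repair} with $v(y)=\sum_a|G_t(ya)|$ gives the upper bound.

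\textit{Lower bound.} For $d\ge1$ put $S_d(x)=\sum_{j-i=d}(1_{x_i=x_j}-1/q)$. A sum over $I_1(y)$ equals the sum over all insertion positions and symbols, minus the sum over duplications of a symbol of $y$. Tracking each pair of positions gives, for $|y|=n-1$,
\[\sum_{x\in I_1(y)}S_d(x)=(q-1)(n-d)S_d(y)+\begin{cases}\big((q-1)(d-1)-1\big)S_{d-1}(y),&d\ge2,\\-\kappa,&d=1,\end{cases}\]
where $\kappa=(n-1)(q-1)/q$. Let $S=\sum_{d=1}^{n-1}c_dS_d$, with
\[c_1=1,\qquad c_{d+1}=-\frac{n-d}{d-1/(q-1)}\,c_d .\]
Since $S_{n-1}(y)=0$, the sum of $S$ over every $I_1(y)$ is $-\kappa$. The sum of $S$ over $\F_q^n$ is $0$. Moreover $|c_d|\le2n\binom{n-1}{d-1}$, so $|S|\le M:=n^22^n$. Therefore $(M+S)/(M\iota_{q,1,n}-\kappa)$ is a fractional matching. Its weight is at least
\[\frac{q^n}{\iota_{q,1,n}}\Big(1+\frac\kappa{M\iota_{q,1,n}}\Big),\]
and $\kappa/\iota_{q,1,n}\ge1/(3q)$.
\end{IEEEproof}

For example, $\lambda=9/4$ for $q=3$ and $\lambda=2\sqrt2$ for $q=4$. In general $\lambda=q/2+O(\log q)$.

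\section{Upper bounds for multiple-deletion correcting codes}\label{sec:multi}
\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $q\ge2$ and $1\le s\le cn$,
\[\frac{q^n}{\iota_{q,s,n}}\le\nu^*_{q,s,n}\le(1+e^{-cn})\frac{q^n}{\iota_{q,s,n}}.\]
In particular, $|\Cs_{q,s,n}|\le(1+e^{-cn})\,q^n/\iota_{q,s,n}$.
\end{theorem}

Throughout this section, functions are restricted to strings of length at most $n$, and all implied constants are absolute. We fix a small constant $\eta>0$, then a much smaller constant $\gamma>0$, and assume $1\le s\le\gamma n$. In particular $n$ is large. Put
\[N=\eta n,\qquad\tau=\eta/4,\qquad\epsilon=1/200.\]

\subsection{Products of flows}
A \textit{path} is a finite list $\xi=((k_1,\xi_1),\dots,(k_m,\xi_m))$ with $k_i\ge1$ and $\xi_i\in\mathbb C$. Its size and its operator are
\[|\xi|=\sum_i|\xi_i|,\qquad M_\xi=\exp\Big(\frac{\xi_1A_{k_1}}{4^{k_1}n}\Big)\cdots\exp\Big(\frac{\xi_mA_{k_m}}{4^{k_m}n}\Big).\]
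Concatenation of paths is written $\xi\omega$, and $\partial$ denotes the derivative in any one coordinate $\xi_i$. Given a string $y$ with $|y|\le n$, put $Z(\xi)=(M_\xi\one)(y)$.

\begin{lemma}\label{lem:zero}
On $|\xi|\le n/9$, $Z$ has a holomorphic logarithm with $\log Z(0)=0$ and $|\log Z|\le2n$. On $|\xi|\le n/18$, we have $|\partial\log Z|\le36$, and all second derivatives of $\log Z$ are $O(1/n)$.
\end{lemma}
\begin{IEEEproof}
Let $X$ be the derivation that multiplies each symbol, including $\#$, on the left by $\sum_{k\ge1}(\sigma/4)^k$. It dominates every $4^{-k}A_k$ coefficientwise in absolute value. So $M_\xi a$ is dominated by $e^{X/9}a=\big(1+\sum_{\ell\ge1}\delta_\ell\sigma^\ell\big)a$, where $\delta_\ell\ge0$. The series $V=e^{\theta X}\sigma$ satisfies $\partial_\theta V=V^2/(4-V)$. At $\sigma=2$ it remains at most $3$ for $\theta\le1/9$. Hence $\sum_\ell\delta_\ell2^\ell\le\frac12$.

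Let $z_j$ be the coefficient in $(1-M_\xi\sigma)^{-1}(1+M_\xi\#)$ of the prefix of $y\#$ of length $j$. Then $z_0=1$ and $Z=z_{|y|+1}$. Splitting off the last factor gives
\[|z_j-z_{j-1}|\le\sum_{\ell\ge1}\delta_\ell|z_{j-1-\ell}|.\]
By induction, $|z_j/z_{j-1}-1|\le\frac12$ for all $j$. Summing the principal logarithms of these ratios proves the first claim. Cauchy's estimates give the rest.
\end{IEEEproof}

\subsection{The approximate inverse}
For a real parameter $p>0$, let $P_j=\sum_{k=0}^jB_{j-k}\,p^k/k!$. This is the coefficient of $z^j$ in $e^{zp}\mathcal B(z)$, so Lemma \ref{lem:rec} gives
\[jP_j=P_{j-1}(p+B)+\sum_{k=2}^jP_{j-k}A_k .\]
The operator $P_j$ is $p^j/j!$ plus a nilpotent operator. Its inverse is a polynomial in $1/p$ whose lowest term is $j!\,p^{-j}$. Put $R_j=P_j^{-1}P_{j-1}$ and $J=(p+B)^{-1}$. Then $P_j^{-1}=R_j\cdots R_1$, and
\begin{equation}
R_j=jJ-\sum_{k=2}^jJR_{j-1}\cdots R_{j-k+1}A_kR_j .\label{eq:cf}
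\end{equation}

Iterating \eqref{eq:cf} expands $R_j$ into monomials in $J$ and the $A_k$ with $k\ge2$. We call the latter factors \textit{defects}. In each monomial, substitute
\[J=\int_0^\infty e^{-pT}e^{-TB}\,dT,\qquad A_k=\frac{4^kn}\eta\int_0^1e^{-2\pi i\theta}\exp\Big(\frac{\eta e^{2\pi i\theta}A_k}{4^kn}\Big)d\theta .\]
This defines a complex measure $\mu_j$ on paths, independent of $p$, such that monomial by monomial
\[R_j=\int e^{-pT(\omega)}M_\omega\,\mu_j(d\omega).\]
Here $T(\omega)$ is the sum of the times $T$ in $\omega$. If $\omega$ has $m(\omega)$ defects, then $|\omega|=4nT(\omega)+\eta m(\omega)$. The part of $\mu_j$ without defects is $j\,dT$. Put $\Omega(\omega)=e^{-nT(\omega)/8}2^{m(\omega)}$, a weight that is multiplicative under concatenation.

\begin{lemma}\label{lem:tv}
For $j\le s$, $\int\Omega\,d|\mu_j|\le16j/n$. The paths with at least one defect contribute $O(\gamma/\eta)\,j/n$.
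\end{lemma}
\begin{IEEEproof}
We use induction on $j$. Let $u_m$ be the contribution of the paths with at most $m$ defects. Then $u_0=8j/n$, and \eqref{eq:cf} gives
\[u_m\le\frac{8j}n+\frac8\eta\sum_{k\ge2}4^k(16\gamma)^{k-1}u_{m-1}=\frac{8j}n+O(\gamma/\eta)\,u_{m-1}.\]
Both claims follow.
\end{IEEEproof}

Write $P_j^{-1}\one=\sum_ic_{j,i}\,p^{-i-1}$, and let $W_j(T)=\sum_ic_{j,i}T^i/i!$ be its inverse Laplace transform. Let $\chi$ be the convolution of the indicator of $(-\infty,\tau]$ with $s+1$ uniform densities on $[0,\tau/(s+1)]$. It has $s$ continuous derivatives, equals $1$ up to $\tau$, and vanishes beyond $2\tau$. Also $|\chi^{(k)}|\le(2(s+1)/\tau)^k$. Define the real functions
\[w_0=\one,\qquad w_j=\int_0^\infty\chi(T)W_j(T)\,dT\quad(1\le j\le s).\]

The identity $P_sP_s^{-1}\one=\one$ gives $\sum_kB_{s-k}W_s^{(k)}/k!=0$. Furthermore $W_s^{(s-1)}(0)=s!\,\one$, and the lower derivatives vanish at $0$. Multiplying the differential equation by $\chi$ and integrating by parts yields
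\begin{equation}
E:=\one-B_sw_s=\sum_{k=1}^s\frac{(-1)^k}{k!}B_{s-k}\int_0^\infty\chi^{(k)}W_s\,dT.\label{eq:E}
\end{equation}

Let $\mu^{(j)}$ be the image of $\mu_j\times\dots\times\mu_1$ under concatenation. Monomials with more than $n$ defects act as zero. By uniqueness of Laplace transforms, for $0\le k\le s$,
\begin{equation}
\int_0^\infty\chi^{(k)}W_j\,dT=\int\chi_k(\omega)M_\omega\one\,\mu^{(j)}(d\omega),\qquad\chi_k(\omega):=\chi^{(k)}(T(\omega))\,1_{m(\omega)\le n}.\label{eq:rep}
\end{equation}
Every $\chi_k$ vanishes for $|\omega|>3N$. For $|\omega|\le N$ we have $\chi_0=1$, and $\chi_k=0$ if $k\ge1$.

\subsection{Positivity on typical strings}
Fix $y$ with $|y|\le n$ and $r=r(y)\ge n/4$. At the origin, the derivative of $\log Z$ in a coordinate with $k_i=1$ is $r/(4n)$. By Lemma \ref{lem:zero}, it is $r/(4n)+O(\eta)$ on paths of size at most $6N$.

Put $K(\xi,\omega)=Z(\xi\omega)/Z(\xi)$, where $\omega$ is a path of the kind constructed above and $|\xi\omega|\le6N$. Then
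\begin{equation}
\log K=-rT(\omega)+O\big(\eta nT(\omega)+\eta m(\omega)\big).\label{eq:logK}
\end{equation}
For small $\eta$, this and Lemma \ref{lem:zero} give
\begin{equation}
|K(\xi,\omega)|\le\Omega(\omega)e^{-2\epsilon|\omega|},\qquad|\partial\log K|=O(|\omega|/N),\label{eq:K}
\end{equation}
where $\partial$ acts on a coordinate of $\xi$.

Let $\pi_j=(r/j)\mu_j$. Its part without defects is $r\,dT$. By Lemma \ref{lem:tv} and \eqref{eq:logK}, for $|\xi|\le2N$,
\begin{equation}
\int\Omega\,d|\pi_j|\le16,\qquad\Big|\int_{|\omega|\le N}K\,d\pi_j-1\Big|=O\big(\eta+e^{-N/16}+\gamma/\eta\big)\le\frac14.\label{eq:pi}
\end{equation}

Finally, let
\[F_j(\xi)=\frac{r^j}{j!}\,\frac{(M_\xi w_j)(y)}{Z(\xi)},\]
so that $F_0=1$. By \eqref{eq:rep}, $F_j(\xi)$ is the integral of $\chi_0K(\xi,\cdot)$ against $\pi_j\times\dots\times\pi_1$. Hence
\begin{align}
|F_j(\xi)|&\le16^j&&(|\xi|\le3N),\label{eq:F1}\\
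F_j(\xi)&=\int_{|\omega|\le N}K(\xi,\omega)F_{j-1}(\xi\omega)\,\pi_j(d\omega)+e_j(\xi),\qquad|e_j|\le16^je^{-2\epsilon N}&&(|\xi|\le2N).\label{eq:F2}
\end{align}
To see \eqref{eq:F2}, note that $K(\xi,\omega)K(\xi\omega,\omega')=K(\xi,\omega\omega')$. The cutoffs $\chi_0(\omega\omega')$ and $1_{|\omega|\le N}\chi_0(\omega')$ differ by at most $1$, and only when $N<|\omega\omega'|\le4N$. Now apply \eqref{eq:K} and \eqref{eq:pi}.

\begin{lemma}\label{lem:CK}
For $1\le j\le s$, $|F_j(0)/F_{j-1}(0)-1|\le\frac12$. Consequently $w_s(y)>0$.
\end{lemma}

The second statement follows from the first, because the numbers $F_j(0)=r^jw_j(y)/j!$ are real. The first statement is proved in the Appendix from \eqref{eq:K}--\eqref{eq:F2}.

\subsection{Proof of Theorem \ref{thm:main}}
The lower bound is part of Lemma \ref{lem:repair}. For the upper bound we apply that lemma to $w_s$.

By Lemma \ref{lem:tv}, $\int\Omega\,d|\mu^{(s)}|\le1$. On the support of any $\chi_k$, Lemma \ref{lem:zero} gives $|Z(\omega)|\le e^{108N}\le e^{109N}\Omega(\omega)$ for every $y$. In particular $|w_s|\le e^{109N}$. If $r(y)\ge n/4$ and $k\ge1$, then \eqref{eq:K} gives the better bound $|Z(\omega)|\le e^{-2\epsilon N}\Omega(\omega)$.

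Call a string \textit{atypical} if it has fewer than $n/3$ runs. If $x\in\F_q^n$ is not atypical, then at least $n/4$ runs remain after at most $s$ deletions. Put $\Gamma=\binom nse^{2(s+1)/\tau}$. By \eqref{eq:E} and \eqref{eq:rep},
\[|E(x)|\le v(x):=\Gamma\big(e^{-2\epsilon N}+e^{109N}\,1_{x\text{ atypical}}\big).\]
Define $v$ on $\F_q^{n-s}$ by the same formula. Subsequences of atypical strings are atypical, so $B_sv\ge E$. By Lemma \ref{lem:CK}, $w_s^-\le v$.

For a uniformly random string of length $m$, the variable $r-1$ is binomial with parameters $m-1$ and $1-1/q\ge\frac12$. By Hoeffding's inequality, at most a fraction $e^{-n/50}$ of the strings of length $n$ or $n-s$ is atypical. For small $\eta$, the mean of $v$ at either length is therefore at most $2\Gamma e^{-2\epsilon N}$. Since $q^{n-s}\le\binom nsq^n/\iota_{q,s,n}$, Lemma \ref{lem:repair} yields
\[\nu^*_{q,s,n}\le\big(1+6\Gamma^2e^{-2\epsilon N}\big)\frac{q^n}{\iota_{q,s,n}}.\]
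For small $\gamma$ we have $6\Gamma^2\le e^{\epsilon N}$. The theorem follows with $c=\min(\gamma,\epsilon\eta)$.\hfill$\blacksquare$

\section{Discussion}\label{sec:disc}
For every alphabet and every $s\le cn$, no fractional transversal can improve Theorem \ref{thm:main} by more than an exponentially small relative amount. The constant $c$ is effective but small. We do not know whether an exponentially small error persists for every fixed ratio $s/n<1-1/q$. For one deletion, the exact base of the error in Theorem \ref{thm:base} is also open.

We have not determined the size of the largest code. For $q\ge3$, a factor $q/(q-1)$ still separates the codes of Tenengolts from Theorem \ref{thm:explicit}. Closing that gap requires either larger codes or constraints beyond the fractional matching program.

\appendix[Proof of Lemma \ref{lem:CK}]
Choose a large absolute constant $H$, and then a much larger absolute constant $L$. The implied constants below depend on neither. Taking $\gamma$ small, we may assume $N\ge2(s+2)L$, and hence $32^s\le e^{\epsilon N}$. Then $|e_j|\le2^{-j}e^{-\epsilon N}$. Put
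\[N_j=N-2jL,\qquad\varphi(D)=H\big((ND)^{-1/2}+D^{-3/2}\big).\]
We prove the following statements by induction on $j$.
\begin{itemize}
\item[(a$_j$)] On $|\xi|<N_j$, we have $|F_j/F_{j-1}-1|\le\frac12$, and $\rho_j=\log(F_j/F_{j-1})$ satisfies $|\partial\rho_j(\xi)|\le\varphi(N_j-|\xi|)$.
\item[(b$_j$)] For all paths with $|\xi|\le N_{j+1}$ and $|\xi\omega|\le3N$, we have $|F_j(\xi\omega)|\le e^{\epsilon|\omega|}|F_j(\xi)|$.
\end{itemize}
Statement (b$_0$) is trivial.

\textit{Consequences of (a$_1$)--(a$_j$).} On $|\xi|<N_j$, we have $|F_j|\ge2^{-j}$, and $\Phi_j=\sum_{i\le j}\rho_i$ is a logarithm of $F_j$. Let $D=N_j-|\xi|\ge L$. Then
\begin{equation}
|\partial\Phi_j|\le\sum_{i=1}^j\varphi(iL)\le5H/L\le\epsilon/2.\label{eq:d1}
\end{equation}
For second derivatives, apply Cauchy's estimate to each $\partial\rho_i$, with radius half the distance to the boundary of its domain. Since $\varphi(D/2)\le3\varphi(D)$ and $D^{1/2}\varphi(D)$ is decreasing,
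\begin{equation}
|\partial\partial'\Phi_j|\le\sum_{i\ge0}\frac{6\varphi(D+2iL)}{D+2iL}\le\frac{12\varphi(D)}L.\label{eq:d2}
\end{equation}

\textit{Proof of (a$_j$).} Let $D=N_j-|\xi|>0$, and put
\[Q(\xi,\omega)=K(\xi,\omega)\,F_{j-1}(\xi\omega)/F_{j-1}(\xi).\]
By \eqref{eq:K} and (b$_{j-1}$), $|Q|\le\Omega e^{-\epsilon|\omega|}$. By \eqref{eq:F2},
\begin{equation}
\frac{F_j}{F_{j-1}}=\int_{|\omega|\le N}Q\,d\pi_j+\frac{e_j}{F_{j-1}},\qquad\Big|\frac{e_j}{F_{j-1}}\Big|\le e^{-\epsilon N}.\label{eq:ratio}
\end{equation}
For $|\omega|\le L$, estimate \eqref{eq:d1} for $\Phi_{j-1}$ gives $|Q-K|\le(5H|\omega|/L)\,\Omega e^{-\epsilon|\omega|}$. The paths with $|\omega|>L$ contribute $O(e^{-\epsilon L})$ to the integrals of both $Q$ and $K$. By \eqref{eq:pi},
\[|F_j/F_{j-1}-1|\le\tfrac14+O(H/L+e^{-\epsilon L})\le\tfrac12 .\]

To differentiate \eqref{eq:ratio}, split its integral at $|\omega|=D/2$ and keep this split fixed as $\xi$ varies. For $|\omega|\le D/2$, \eqref{eq:K} and \eqref{eq:d2} give
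\[|\partial\log Q|=O\big(|\omega|(1/N+\varphi(D)/L)\big).\]
So this part of the integral has derivative $O(1/N+\varphi(D)/L)$.

The rest of the right side of \eqref{eq:ratio} is holomorphic and bounded by $17e^{-\epsilon D/2}$ as one coordinate of $\xi$ moves by less than $D$. By Cauchy's estimate its derivative is $O(D^{-3/2})$. Altogether,
\[|\partial\rho_j|=O\big(1/N+D^{-3/2}+\varphi(D)/L\big)\le\varphi(D),\]
by the choice of $H$ and $L$.

\textit{Proof of (b$_j$).} If $|\xi\omega|\le N_j-L$, use \eqref{eq:d1}. If $|\xi\omega|>2N$, then $|\omega|>N$, and \eqref{eq:F1} gives
\[|F_j(\xi\omega)|\le16^j\le e^{\epsilon N}2^{-j}\le e^{\epsilon|\omega|}|F_j(\xi)|.\]

In the remaining case, write $\omega=\omega'\omega''$ with $|\xi\omega'|=N_j-L$, so that $|\omega'|\ge L$. This may require cutting one step in two, which changes neither the size nor the operator. Apply \eqref{eq:F2} at $\xi\omega$ and (b$_{j-1}$) at $\xi\omega'$, followed by (a$_j$) and \eqref{eq:d1}:
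\[|F_j(\xi\omega)|\le17e^{\epsilon|\omega''|}|F_{j-1}(\xi\omega')|\le34e^{\epsilon|\omega''|}|F_j(\xi\omega')|\le34e^{\epsilon|\omega''|+\epsilon|\omega'|/2}|F_j(\xi)|.\]
Since $34\le e^{\epsilon L/2}$, this proves (b$_j$) and completes the induction. The lemma is (a$_j$) at $\xi=0$.\hfill$\blacksquare$

\end{document}
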